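# Schur positivity of the Chern–Schwartz–MacPherson classes of separated Richardson cells in Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar's conjecture predicts that the Chern–Schwartz–MacPherson class of every Richardson cell is a nonnegative combination of Schubert classes. We prove this for a family of cells in all Grassmannians $\mathrm{Gr}(k,n)$, which includes every skew shape $\lambda/\mu$ with $\lambda_k\ge\mu_1+k$. We also show that the coefficients count invariant subspaces of triangular matrices. The general conjecture is not settled here.

## 1 Introduction

The Chern–Schwartz–MacPherson (CSM) class extends the total Chern class of the tangent bundle to singular and noncompact varieties [12]. Aluffi and Mihalcea [2] conjectured that the CSM class of a Schubert cell in a Grassmannian is effective. This was proved by Huh [8], and for all flag varieties in [3].

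The corresponding statement for Richardson cells, the intersections of two opposite Schubert cells, is a conjecture of Kumar [11], also studied by Fan, Guo and Xiong [5]. The Pieri rules of [5] give positivity of the coefficients indexed by hook shapes. A weaker consequence of the conjecture, concerning Euler characteristics of triple intersections of Schubert cells, was proved in [14].

A Richardson cell in a Grassmannian is the isomorphic image of a union of Richardson cells in the complete flag variety. The conjecture therefore predicts that all coefficients in
$$
c_{SM}(R^\circ_{\lambda/\mu})=\sum_\nu a^\nu_{\lambda/\mu}\,[X_\nu] \tag{1.1}
$$
are nonnegative. Here $R^\circ_{\lambda/\mu}\subset\mathrm{Gr}(k,n)$ is the cell of the skew shape $\lambda/\mu$, and $X_\nu$ is the Schubert variety of dimension $|\nu|$.

In this paper we prove this prediction under a condition on $\lambda/\mu$, with no bound on $k$, $n$ or $\nu$. To a partition $\lambda$ in the $k\times(n-k)$ rectangle we attach the set
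$$
I(\lambda)=\{\lambda_k+1,\ \lambda_{k-1}+2,\ \dots,\ \lambda_1+k\}\subset\{1,\dots,n\}.
$$
An interval is *constant for $\lambda$* if it is contained in $I(\lambda)$ or disjoint from it. We call $\lambda/\mu$ *separated* if, for some $s$, each of the intervals $[1,s]$ and $[s+1,n]$ is constant for at least one of $\lambda$ and $\mu$. Examples are:

- all shapes with $\lambda_k\ge\mu_1+k$, taking $s=\lambda_k$;
- their transposes;
- all shapes with $\mu=\emptyset$, taking $s=k$.

In particular, every shape becomes separated once enough columns of height $k$ are added to $\lambda$.

Our main results are the following.

- If $\lambda/\mu$ is separated, then $a^\nu_{\lambda/\mu}\ge0$ for every $\nu$, and this number counts the solutions of an explicit invariant subspace problem (Theorem 4.2).
- More generally, every orbit of a Borel subgroup of $GL_s\times GL_{n-s}$ on $\mathrm{Gr}(k,n)$ has an effective CSM class (Theorem 3.2).
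- If $\lambda_k\ge\mu_1+k$, the lowest-dimensional term of (1.1) is $k!\sum_{\nu\vdash k}f^\nu[X_\nu]$, where $f^\nu$ is the number of standard tableaux of shape $\nu$ (Theorem 4.3).
- For an arbitrary shape, $c(\mathcal S^*)^m\cap c_{SM}(R^\circ_{\lambda/\mu})$ is effective whenever $m\ge\max(0,\mu_1+k-\lambda_k)$, where $\mathcal S$ is the tautological bundle (Corollary 4.4).

We represent Chern classes by zeros of logarithmic vector fields, as in [9, 4, 8]. Huh's argument requires a log resolution that itself has finitely many orbits. We need finiteness only on the Grassmannian, and we control the boundary by one-parameter subgroups. Our condition on these subgroups is close to the nonvanishing of normal Euler classes assumed in [6].

The paper is organized as follows. Sec. 2 gives a formula for the CSM class of an orbit. In Sec. 3 we verify its hypotheses on Grassmannians, and in Sec. 4 we apply it to Richardson cells. The appendix states the standard facts that we use.

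## 2 CSM classes of orbits

We work over $\mathbb C$. Let $H$ be a connected linear algebraic group of dimension $d$, with Lie algebra $\mathfrak h$. Suppose that $H$ acts with finitely many orbits on a projective variety $X$. For a one-parameter subgroup $\gamma:\mathbb C^*\to H$, write $X^\gamma$ for its fixed locus. We assume the following.

**Condition $(*)$.** Every orbit $O'$ contains a point $x$, fixed by some one-parameter subgroup $\gamma$, such that $O'$ contains a neighbourhood of $x$ in $X^\gamma$.

Let $\mathbb P$ be the projective space of lines in $\mathfrak h\oplus\mathbb C$, and let $h=c_1(\mathcal O_{\mathbb P}(1))$. For an orbit $O$, define
$$
Z_O^\circ=\{([\xi:t],x)\in\mathbb P\times O\mid \xi\in\mathfrak h_x\},
$$
where $\mathfrak h_x$ is the Lie algebra of the stabilizer of $x$. This is a projective bundle over $O$ with fibres of dimension $d-\dim O$. Its closure $Z_O\subset\mathbb P\times X$ is therefore irreducible of dimension $d$, for every orbit $O$.

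Fix an orbit $O$, of dimension $p$. By (A1), there is an equivariant resolution $\pi:Y\to\overline O$ which is an isomorphism over $O$, and for which $D=Y\setminus O$ is a simple normal crossing divisor. Since $H$ is connected, it preserves each component of $D$. Hence every $\xi\in\mathfrak h$ defines a section of the rank $p$ bundle
$$
\mathcal T=T_Y(-\log D).
$$

**Lemma 2.1.** *Let $O'\subset\overline O\setminus O$ be an orbit, and choose $x\in O'$ and $\gamma$ as in $(*)$. Then the section of $\mathcal T$ defined by $\xi=d\gamma(1)$ has no zero on $\pi^{-1}(x)$.*

*Proof.* Suppose that it vanishes at $y\in\pi^{-1}(x)$. Then the ordinary vector field $\xi$ also vanishes at $y$, so $\gamma$ fixes $y$.

Let $D_1,\dots,D_r$ be the components of $D$ through $y$, with local equations $z_1,\dots,z_r$. Complete these to a system of local coordinates. A frame of $\mathcal T$ near $y$ is
$$
z_1\partial_1,\ \dots,\ z_r\partial_r,\ \partial_{r+1},\ \dots,\ \partial_p .
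$$
For $i\le r$, the coefficient of $z_i\partial_i$ in $\xi$, evaluated at $y$, is the weight of $\gamma$ on the normal line $T_yY/T_yD_i$. All these weights are therefore zero.

The fixed locus $Y^\gamma$ is smooth, with tangent space $(T_yY)^\gamma$ at $y$. Taking invariants is exact, so this space surjects onto each $T_yY/T_yD_i$. Hence the component of $Y^\gamma$ through $y$ lies in none of the $D_i$, and its general point belongs to $O$.

Applying $\pi$, we find that $x$ is a limit of points of $O\cap X^\gamma$. This contradicts $(*)$. ∎

Write $c_j(O)\in A_j(X)$ for the $j$-dimensional component of $c_{SM}(O)$, and let $q:\mathbb P\times X\to X$ be the projection.

**Theorem 2.2.** *Under condition $(*)$, every orbit $O$ satisfies*
$$
[Z_O]=\sum_{j=0}^{\dim O}h^j\cap\big([\mathbb P]\times c_j(O)\big). \tag{2.1}
$$
*Consequently,*
$$
c_j(O)=q_*\big(h^{d-j}\cap[Z_O]\big),\qquad 0\le j\le d, \tag{2.2}
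$$
*and $c_{SM}(O)$ is effective.*

*Proof.* On $\mathbb P\times Y$, the composition
$$
\mathcal O(-1)\longrightarrow\mathfrak h\oplus\mathbb C\longrightarrow\mathfrak h\longrightarrow\mathcal T
$$
is a section $\sigma$ of $\mathcal O(1)\boxtimes\mathcal T$. Let $W$ be its zero scheme, and let $e\in A_d(W)$ be its localized top Chern class. By (A3), the image of $e$ in $A_d(\mathbb P\times Y)$ is
$$
\sum_{j=0}^{p}h^j\,c_{p-j}(\mathcal T)\cap[\mathbb P\times Y].
$$
By (A2), the pushforward of this class to $\mathbb P\times X$ is the right hand side of (2.1).

We now compute the same pushforward on the closed set $J=(1\times\pi)(W)$. If $\xi$ vanishes at $y$, then it vanishes at $\pi(y)$. Therefore
$$
J\subset\bigcup_{O'\subset\overline O}Z^\circ_{O'}.
$$
This is a finite union of irreducible sets of dimension $d$. So every $d$-dimensional component of $J$ is one of the varieties $Z_{O'}$.

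If $O'\ne O$, Lemma 2.1 gives a point $([d\gamma(1):1],x)$ of $Z_{O'}$ outside $J$. Hence $Z_O$ is the only $d$-dimensional component of $J$, and $(1\times\pi)_*e$ is a multiple of $[Z_O]$.

To find the multiple, restrict to $\mathbb P\times O$. There $\pi$ is an isomorphism and $\mathfrak h\otimes\mathcal O_O\to T_O$ is surjective. Thus $\sigma$ is transverse to the zero section, with zero scheme $Z^\circ_O$, and the multiple is $1$. This proves (2.1).

Multiplying (2.1) by $h^{d-j}$ and applying $q_*$ gives (2.2). The class in (2.2) is effective because $\mathcal O_{\mathbb P}(1)$ is globally generated. ∎

## 3 Borel orbits of $GL_s\times GL_{n-s}$ on the Grassmannian

Write $\mathbb C^n=V_1\oplus V_2$, where
$$
V_1=\langle e_1,\dots,e_s\rangle,\qquad V_2=\langle e_{s+1},\dots,e_n\rangle .
$$
For $i=1,2$, let $B_i\subset GL(V_i)$ be the group of upper triangular matrices or the group of lower triangular matrices. The two choices are independent. The group $H=B_1\times B_2$ contains the diagonal torus $T$. We recall the normal form for its orbits.

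**Lemma 3.1.** *Every $H$-orbit in $\mathrm{Gr}(k,n)$ contains a subspace*
$$
x=\langle e_c\mid c\in C\rangle\oplus\langle e_{a_1}+e_{b_1},\dots,e_{a_r}+e_{b_r}\rangle, \tag{3.1}
$$
*where $a_i\le s<b_i$ and all the indices that occur are distinct. In particular, there are finitely many orbits.*

*Proof.* For a subspace $S$, let $S_i=S\cap V_i$, and let $S^i$ be the projection of $S$ to $V_i$. Then $S/(S_1\oplus S_2)$ is the graph of an isomorphism
$$
\varphi:S^1/S_1\longrightarrow S^2/S_2 .
$$
By the Bruhat decomposition, an element of $B_i$ moves the flag $S_i\subset S^i$ to a coordinate flag. The stabilizer of this flag in $B_i$ acts on $S^i/S_i$ through the full triangular group. A second application of the Bruhat decomposition makes $\varphi$ a permutation matrix, which gives (3.1). ∎

**Theorem 3.2.** *The action of $H$ on $\mathrm{Gr}(k,n)$ satisfies $(*)$. Hence every $H$-stable subset of $\mathrm{Gr}(k,n)$ has an effective CSM class.*

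*Proof.* Let $x$ be as in (3.1). Choose a one-parameter subgroup $\gamma$ of $T$ whose weights on $e_{a_i}$ and $e_{b_i}$ agree for each $i$, with no other coincidences among its weights. Then $\gamma$ fixes $x$.

A $\gamma$-fixed subspace is the direct sum of its intersections with the weight spaces. The dimensions of these intersections are locally constant on the fixed locus. Thus the connected component of the fixed locus through $x$ is
$$
\prod_{i=1}^r\mathbb P\langle e_{a_i},e_{b_i}\rangle\cong(\mathbb P^1)^r .
$$
The orbit $Tx\cong(\mathbb C^*)^r$ is open in this component and lies in $Hx$. This proves $(*)$.

An $H$-stable subset is a finite disjoint union of orbits. The second assertion now follows from Theorem 2.2 and the additivity of CSM classes. ∎

## 4 Richardson cells

Let $B^+$ and $B^-$ be the upper and lower triangular subgroups of $GL_n$. Put $e_\lambda=\langle e_i\mid i\in I(\lambda)\rangle$, and define
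$$
X^\circ_\lambda=B^+e_\lambda,\qquad Y^\circ_\mu=B^-e_\mu,\qquad R^\circ_{\lambda/\mu}=X^\circ_\lambda\cap Y^\circ_\mu .
$$
The closure $X_\nu$ has dimension $|\nu|$ and the closure $Y_\nu$ has codimension $|\nu|$. Their classes form dual bases for the intersection pairing.

Suppose that $\lambda/\mu$ is separated at $s$, and let $K_1=[1,s]$ and $K_2=[s+1,n]$. Choose $B_i$ lower triangular if $K_i$ is constant for $\lambda$, and upper triangular otherwise. Let $H=B_1\times B_2$.

**Lemma 4.1.** *The cell $R^\circ_{\lambda/\mu}$ is $H$-stable.*

*Proof.* Suppose that $K_i$ is constant for $\lambda$. Then $GL(V_i)$ fixes $e_\lambda$. Since $K_i$ is an interval, $P=B^+\cdot GL(V_i)$ is a parabolic subgroup, and $Pe_\lambda=B^+e_\lambda$. Thus $B_i\subset P$ preserves $X^\circ_\lambda$. It also preserves $Y^\circ_\mu$, because $B_i\subset B^-$.

Otherwise $K_i$ is constant for $\mu$. The same argument applies with the roles of $(\lambda,B^+)$ and $(\mu,B^-)$ exchanged. ∎

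**Theorem 4.2.** *Let $\lambda/\mu$ be separated. Then $a^\nu_{\lambda/\mu}\ge0$ for every $\nu$.*

*More precisely, suppose that $|\nu|\le|\lambda|-|\mu|$. Let $L\subset\mathfrak h$ be a general affine subspace of dimension $|\nu|$, and let $g\in GL_n$ be general. Then*
$$
a^\nu_{\lambda/\mu}=\#\big\{(\xi,S)\in L\times\big(R^\circ_{\lambda/\mu}\cap gY_\nu\big)\ \big|\ \xi S\subset S\big\}. \tag{4.1}
$$

*Proof.* The cell has dimension $|\lambda|-|\mu|$, so the coefficients with larger $|\nu|$ vanish. By Lemmas 3.1 and 4.1, the cell is a finite union of orbits $O$. In particular, its dimension is at most $d=\dim H$.

By Theorem 3.2 and Eq. (2.2),
$$
a^\nu_{\lambda/\mu}=\sum_{O\subset R^\circ_{\lambda/\mu}}\int_{Z_O}h^{d-|\nu|}\cdot q^*[Y_\nu].
$$
Each summand is the intersection number of $Z_O$ with $\overline L\times gY_\nu$ in the homogeneous variety $\mathbb P\times\mathrm{Gr}(k,n)$. By (A4), this intersection is finite and reduced, and it lies in the dense open subset of $Z_O$ where $t\ne0$ and $S\in O$. On that subset we may set $t=1$, and the condition $\xi\in\mathfrak h_S$ reads $\xi S\subset S$. Summing over the orbits gives (4.1). ∎

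Formula (4.1) also determines where the expansion (1.1) ends.

**Theorem 4.3.** *Suppose that $\lambda_k\ge\mu_1+k$. Then $a^\nu_{\lambda/\mu}=0$ for $|\nu|<k$, and $a^\nu_{\lambda/\mu}=k!\,f^\nu$ for $|\nu|=k$.*

*Proof.* Take $s=\lambda_k$, so that $I(\mu)\subset K_1$ and $I(\lambda)\subset K_2$. The interval $K_1$ is constant for $\lambda$ and $K_2$ is constant for $\mu$. The proofs of Lemma 4.1 and Theorem 4.2 therefore apply with $B_1$ lower triangular and $B_2$ upper triangular.

A subspace $S$ lies in $R^\circ_{\lambda/\mu}$ exactly when it projects isomorphically onto a subspace in $B_1e_\mu$ and onto a subspace in $B_2e_\lambda$. If $\xi\in\mathfrak h$ preserves such an $S$, both projections intertwine its action. Computing the eigenvalues of $\xi$ on the two images gives an equality of multisets
$$
\{\xi_{aa}\mid a\in I(\mu)\}=\{\xi_{bb}\mid b\in I(\lambda)\}. \tag{4.2}
$$
Thus $\xi$ lies in one of the $k!$ linear subspaces
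$$
M_w=\{\xi\in\mathfrak h\mid \xi_{aa}=\xi_{w(a)w(a)}\text{ for all }a\in I(\mu)\},
$$
indexed by the bijections $w:I(\mu)\to I(\lambda)$. Each has codimension $k$. A general $L$ of dimension less than $k$ misses them all, which proves the first assertion.

If $\dim L=k$, then $L$ meets each $M_w$ in one general point $\xi$. The diagonal entries within each block of $\xi$ are distinct, so $\xi$ is conjugate under $H$ to its diagonal part. This diagonal matrix has $k$ two-dimensional eigenspaces $\langle e_a,e_{w(a)}\rangle$.

By (4.2), an invariant subspace in $R^\circ_{\lambda/\mu}$ is a sum of one line from each of these planes. It belongs to the cell exactly when none of the lines lies in $V_1$ or $V_2$. These subspaces form a dense subset of a translate of $(\mathbb P^1)^k$.

On $(\mathbb P^1)^k$, the Chern roots of $\mathcal S^*$ are the hyperplane classes $h_1,\dots,h_k$. Hence each $w$ contributes
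$$
\int_{(\mathbb P^1)^k}s_\nu(h_1,\dots,h_k)=f^\nu
$$
to (4.1). ∎

**Example.** Let $k=2$, $n=4$, $\lambda=(2,2)$ and $\mu=\emptyset$. Then $R^\circ_{\lambda/\mu}\cong GL_2$ is the union of two $H$-orbits, the two Bruhat cells.

The Grassmannian is a quadric with hyperplane class $\eta$, and $\eta^4=2[\mathrm{pt}]$. The complement of the cell consists of two quadric cones meeting in a smooth quadric surface. Inclusion and exclusion gives
$$
\begin{aligned}
c_{SM}(R^\circ_{\lambda/\mu})&=(1+4\eta+7\eta^2+6\eta^3+3\eta^4)-2\big(\eta+3\eta^2+4\eta^3+\tfrac52\eta^4\big)+(\eta^2+2\eta^3+2\eta^4)\\
&=1+2\eta+2\eta^2\\
&=[X_{22}]+2[X_{21}]+2[X_2]+2[X_{11}],
\end{aligned}
$$
in agreement with Theorem 4.3.

Finally, every Richardson cell is a general linear section of a separated one. This gives a weaker statement for all shapes.

**Corollary 4.4.** *For any $\mu\subset\lambda$ and any integer $m\ge\max(0,\mu_1+k-\lambda_k)$, the class*
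$$
c(\mathcal S^*)^m\cap c_{SM}(R^\circ_{\lambda/\mu})
$$
*is a nonnegative combination of Schubert classes.*

*Proof.* Let $R'\subset\mathrm{Gr}(k,n+m)$ be the cell of the shape $(\lambda+(m^k))/\mu$. This shape is separated, so $c_{SM}(R')$ is effective.

Choose a general $n$-dimensional subspace $V\subset\mathbb C^{n+m}$, and let $\iota:\mathrm{Gr}(k,V)\to\mathrm{Gr}(k,n+m)$ be the inclusion. The subspaces
$$
V\cap\langle e_1,\dots,e_{t+m}\rangle,\qquad V\cap\langle e_{t+1},\dots,e_{n+m}\rangle,\qquad 0\le t\le n,
$$
form two opposite flags in $V$. The conditions defining $R'$ restrict to those defining $R^\circ_{\lambda/\mu}$ for these flags, so $\iota^{-1}(R')=R^\circ_{\lambda/\mu}$.

The normal bundle of $\iota$ is $(\mathcal S^*)^{\oplus m}$. By (A4) and (A5),
$$
\iota^*c_{SM}(R')=c(\mathcal S^*)^m\cap c_{SM}(R^\circ_{\lambda/\mu}).
$$
The left hand side is effective by (A4). ∎

**Remark.** The proof of Theorem 4.2 does not extend as it stands to all shapes. When both boundaries of $\lambda/\mu$ are staircases, the group preserving the two Schubert cells can be too small to have an open orbit on their intersection. The zero scheme in Theorem 2.2 then has excess dimension. Removing the factor $c(\mathcal S^*)^m$ from Corollary 4.4 would complete the Grassmannian case of Kumar's conjecture.

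## Appendix: Background on CSM classes

MacPherson [12] assigns a class $c_{SM}(U)\in A_*(X)$ to each constructible subset $U$ of a complete variety $X$. This assignment is additive over disjoint unions. We have used the following facts.

**(A1) Equivariant resolution** [15]. Suppose that a linear algebraic group acts on a projective variety with a smooth, dense, stable open subset $O$. Then there is an equivariant projective resolution which is an isomorphism over $O$, and in which the complement of $O$ is a simple normal crossing divisor.

**(A2) The logarithmic formula** [1]. For such a resolution $\pi:Y\to\overline O$, with boundary $D$,
$$
c_{SM}(O)=\pi_*\big(c(T_Y(-\log D))\cap[Y]\big).
$$

**(A3) Localized top Chern classes** [7, Sec. 14.1]. A section of a rank $p$ bundle $E$ on a smooth variety $M$, with zero scheme $W$, defines a class in $A_{\dim M-p}(W)$ whose image in $A_*(M)$ is $c_p(E)\cap[M]$. The construction commutes with restriction to open subsets. It gives $[W]$ when the section is transverse to the zero section.

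**(A4) General translates** [10]. In a homogeneous variety over $\mathbb C$, general translates of locally closed subvarieties meet in the expected dimension, and transversally along their smooth loci. In particular, an effective class on a Grassmannian is a nonnegative combination of Schubert classes.

**(A5) Transversal pullback** [13]. Let $\iota:M\to X$ be a closed embedding of smooth projective varieties, with normal bundle $N$. Suppose that $\iota$ is transverse to a Whitney stratification for which $U$ is a union of strata. Then
$$
\iota^*c_{SM}(U)=c(N)\cap c_{SM}(\iota^{-1}U).
$$
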